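\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp bounds between contraction, the Morse property, and divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the optimal quantitative form of the equivalence, due to Arzhantseva, Cashen, Gruber, and Hume, between the Morse property, sublinear contraction, and completely superlinear divergence.

Each property is measured by a function that we call its width. We prove three inequalities between the widths of an arbitrary subspace of a geodesic metric space, and show that every triple of functions satisfying them occurs. If the Morse width is at least $\log^2$, the triple occurs in a Cayley graph.

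We also determine how much a quasi-isometry can change a contraction function, and show that a one-ended group is hyperbolic as soon as one bi-infinite geodesic has quadratic Morse function.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how three measurements of a `hyperbolic direction' constrain one another.

A geodesic in a hyperbolic space attracts quasi-geodesics, receives small projections from disjoint balls, and is expensive to walk around. Arzhantseva, Cashen, Gruber, and Hume \cite[Theorems 1.3--1.5]{ACGH} proved that weak forms of these three features are equivalent for quasi-geodesics in any geodesic metric space, and that the first two are equivalent for all subspaces. The characterization by divergence was extended to subgroups and subspaces in \cite{Tra,RST}, and Abbott and Zbinden \cite{AZ} recently added a further characterization of Morse geodesics.

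Each property comes with a function, and each function can be bounded in terms of each of the others. See \cite{ACGH,ADT,FK}, and \cite{CCT} for a recent account. We improve three of these six bounds by a polynomial factor. We then show that all six are optimal, and that no further relation holds.

We introduce the three properties in Sections \ref{i:con}--\ref{i:div} and state the results in Sections \ref{i:main}--\ref{i:rob}. Throughout, $Y$ is a non-empty subspace of a geodesic metric space $X$. The \emph{height} of a point is $h(x):=d(x,Y)$, and the height of a path is the supremum of the heights of its points. We put $\sup\emptyset:=0$, and the variable $K$ ranges over $[1,\infty)$. We write $f\preceq g$ if there is a $C\geq1$ with $f(K)\leq Cg(CK)+C$ for all $K\geq 1$. We write $f\asymp g$ if $f\preceq g\preceq f$.

\subsection{Contracting projections}\label{i:con}
Fix $\eps\geq0$ such that $\pi(x):=\{y\in Y\mid d(x,y)\leq h(x)+\eps\}$ is never empty. In graphs we take $\eps=0$. The \emph{contraction function} of $Y$ is
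\[\rho(r):=\sup\{\diam \pi(x)\cup\pi(y)\mid d(x,y)\leq h(x)\leq r\}.\]
The subspace is \emph{sublinearly contracting} if $\rho(r)/r\to0$, and \emph{strongly contracting} if $\rho$ is bounded.

\begin{definition}
The \emph{contraction width} of $Y$ is $\sigma(K):=\sup\{s>0\mid \rho(Ks)>s\}$.
\end{definition}

Thus $\sigma$ is finite-valued exactly when $Y$ is sublinearly contracting, and bounded exactly when $Y$ is strongly contracting.

\subsection{The Morse property}
The \emph{Morse function} $\mu(L,A)$ is the supremum of the heights of $(L,A)$--quasi-geodesics with endpoints on $Y$. The subspace is \emph{Morse} if $\mu$ is finite-valued. For a geodesic in a $\delta$--hyperbolic space, Gou\"ezel and Shchur \cite{GouShc} proved $\mu(L,A)\leq 92L^2(A+\delta)$. We measure the failure of this estimate.

\begin{definition}
The \emph{Morse width} of $Y$ is $m(K):=\sup\{\mu(L,0)/L^2\mid 1\leq L^2\leq K\}$.
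\end{definition}

Proposition \ref{p:two} shows that $\mu(L,A)\leq 4L^2m(4L^2)+14L^2A$. So $m$ plays the role of the hyperbolicity constant, and it is finite-valued exactly when $Y$ is Morse.

\subsection{Divergence}\label{i:div}
An \emph{$r$--detour} is a path all of whose points have height at least $r$, and whose endpoints have height exactly $r$ and are at least $3r$ apart. Let $\delta(r)\in[3r,\infty]$ be the infimal length of an $r$--detour. This is a version of the lower relative divergence of \cite{Tra}.

\begin{definition}
The \emph{divergence width} of $Y$ is $\tau(K):=\sup\{r>0\mid \delta(r)<Kr\}$.
\end{definition}

It is finite-valued exactly when $\delta(r)/r\to\infty$, that is, when the divergence is completely superlinear. For a quasi-geodesic, the divergence used in \cite{ACGH} gives the same width up to $\asymp$, see Proposition \ref{p:compare}.

All three widths are non-decreasing. They record the envelopes of $\rho$, $\mu$, and $\delta$, and ignore oscillation within these envelopes.

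\subsection{Main theorems}\label{i:main}
\begin{theorem}\label{t:ineq}
For every non-empty subspace of a geodesic metric space and every $K\geq1$:
\[\tau(K)\leq 4K\sigma(4K)+4\eps,\qquad \sigma(K)\leq 500\,m(300K)+24\eps,\qquad m(K)\leq4\,\tau(17K).\]
In particular, if one width is finite-valued then all are, and
\[\tau/K\ \preceq\ \sigma\ \preceq\ m\ \preceq\ \tau.\]
\end{theorem}

These inequalities are the only constraints.

\begin{theorem}\label{t:real}
Let $\sigma_0,m_0,\tau_0\colon[1,\infty)\to[0,\infty)$ be non-decreasing. The following are equivalent:
\begin{enumerate}
\item $\tau_0/K\preceq\sigma_0\preceq m_0\preceq\tau_0$.
\item Some subspace of a geodesic metric space has $\sigma\asymp\sigma_0$, $m\asymp m_0$, and $\tau\asymp\tau_0$.
\item Some bi-infinite geodesic in a graph of maximal degree three has these widths.
\end{enumerate}
If $(\log K)^2\preceq m_0$, they are also equivalent to:
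\begin{enumerate}
\item[(4)] Some bi-infinite geodesic in a Cayley graph of a finitely generated group has these widths.
\end{enumerate}
\end{theorem}

Let us compare this with earlier work. In the language of widths, the proofs of \cite[Propositions 4.1, 4.2, 5.5]{ACGH} give $m\preceq K\sigma$, $\sigma\preceq Km$, and, for quasi-geodesics, $\sigma\preceq\tau$. The first inequality of Theorem \ref{t:ineq} is essentially \cite[Lemma 3.3]{ADT}. The other two are new. The best bounds that we can extract from these sources compare with ours as follows.
\begin{center}
\begin{tabular}{lll}
 & earlier & optimal\\ \hline
contraction, given the Morse function & $\sigma\preceq Km$ & $\sigma\preceq m$\\
Morse function, given the divergence & $m\preceq K\tau$ & $m\preceq\tau$\\
divergence, given the Morse function & $\tau\preceq K^2m$ & $\tau\preceq Km$
\end{tabular}
\end{center}
The last line gives the explicit control of divergence by the Morse function that was left open in \cite[Section 5]{ACGH}. On the side of examples, \cite{ACGH,ACGH2} prescribe a single function, such as $\rho$. Theorem \ref{t:real} prescribes all three widths at once, with no regularity assumption.

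For polynomial growth the answer is a region of exponents. With $O$ referring to large values of the variable, put
\[a:=\inf\{e>0\mid\rho(r)=O(r^e)\},\quad p:=\inf\{e\geq2\mid\mu(L,0)=O(L^e)\},\quad d:=\sup\{e\geq1\mid r^e=O(\delta(r))\}.\]

\begin{corollary}\label{c:exp}
The conditions $a<1$, $p<\infty$, and $d>1$ are equivalent. When they hold,
\[\frac1{d-1}\leq\frac1{1-a}\leq\frac p2\leq 1+\frac{1}{d-1}.\]
Every triple in $[0,1)\times[2,\infty)\times(1,\infty]$ satisfying these inequalities is the triple $(a,p,d)$ of a geodesic in a Cayley graph of a finitely generated group.
\end{corollary}

\subsection{Further applications}
The new inequality $\sigma\preceq m$ has content even at the bottom of the scale.

\begin{corollary}\label{c:strong}
If $\mu(L,0)=O(L^2)$ then $Y$ is strongly contracting, and so is its image under every quasi-isometry to a geodesic metric space.
\end{corollary}

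The converse fails: by Theorem \ref{t:real} a strongly contracting geodesic in a Cayley graph can have $m\asymp K$, which corresponds to a Morse function of order $L^4$. In one-ended groups the quadratic bound is rigid.

\begin{theorem}\label{t:rigid}
Let $Y$ be a bi-infinite geodesic in a Cayley graph of a one-ended finitely generated group $G$. Then $\mu(L,0)=O(L^2)$ if and only if $G$ is hyperbolic.
\end{theorem}

Geodesics in hyperbolic spaces have $\tau\preceq\log K$, by \cite[III.H.1.6]{BH}. Hence the admissible triple $(\sigma_0,m_0,\tau_0)=(1,1,K)$ occurs in no one-ended group. We do not classify the triples that occur in Cayley graphs when $(\log K)^2\not\preceq m_0$. Our groups are given by infinite presentations, and we make no claim about realization in finitely presented groups.

\subsection{Robustness}\label{i:rob}
Strong contraction is not preserved by quasi-isometries \cite{ACGH2}, and the general behavior of $\rho$ under quasi-isometry is raised as a problem in \cite[Section 1.6]{ACGH}. For a non-decreasing, non-negative function $\rho$, put
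\[\rho^*(r):=\int_1^r\frac{1+\rho(t)}{t}\,dt.\]

\begin{theorem}\label{t:qi}
Let $f\colon X'\to X$ be a quasi-isometry of geodesic metric spaces, with $f(Y')$ at finite Hausdorff distance from $Y$. Mark the functions of $Y'$ with a prime. Then $m'\asymp m$ and $\rho'\preceq\rho^*$.

Conversely, for every non-decreasing, non-negative $\rho_0$ with $\rho_0(r)/r\to 0$, there is such an $f$, with $Y$ and $Y'$ geodesics, for which $\rho\asymp\rho_0$ and $\rho'\asymp\rho_0^*$.
\end{theorem}

So the condition $\rho\preceq\rho_0$ is a quasi-isometry invariant exactly when $\rho_0^*\preceq\rho_0$. This holds for $\rho_0(r)=r^a$ with $0<a<1$. The logarithm that appears for bounded $\rho_0$ is the one in \cite[Example 3.2, Proposition 3.3]{ACGH}. See \cite{DY} for related projection estimates in acylindrically hyperbolic groups.

\section{Preliminaries}
Paths are rectifiable and parameterized by arclength, and $|\alpha|$ is the length of $\alpha$. A path is \emph{polygonal} if it is a concatenation of finitely many geodesics. For $k\geq1$, a \emph{$k$--arc} is a path in which every subpath has length at most $k$ times the distance between its endpoints.

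An $(L,0)$--quasi-geodesic is an $L^2$--arc, and an $L^2$--arc traversed at speed $L$ is an $(L,0)$--quasi-geodesic. Hence $m(K)$ is the supremum of $\operatorname{height}(\alpha)/k$ over all $k\in[1,K]$ and all $k$--arcs $\alpha$ with endpoints on $Y$.

Our main tool turns a path into a $k$--arc without assuming that $X$ is proper or complete. Its first step is a variant of the shortcut construction in \cite[Proposition 4.2]{ACGH}.

\begin{lemma}\label{l:short}
Let $\alpha$ be a polygonal path and let $k\geq1$. One can obtain a $k$--arc from $\alpha$ by deleting finitely many subpaths $\alpha|_{[a,b]}$, over intervals with disjoint interiors, and replacing each with a path from $\alpha(a)$ to $\alpha(b)$ of length at most $(b-a)/k$.
\end{lemma}
We call the replacements \emph{patches}, and the result a \emph{$k$--shortening} of $\alpha$.
\begin{proof}
First let $\beta$ be a concatenation of two $k$--arcs. Choose $u\leq v$ maximizing $(v-u)-k\,d(\beta(u),\beta(v))$. If the maximum is zero then $\beta$ is a $k$--arc. Otherwise $u$ and $v$ lie on opposite sides of the junction. Replace $\beta|_{[u,v]}$ with a geodesic $g$, and note that $|g|<(v-u)/k$. For $u'\leq u$ and $v'\geq v$, maximality gives
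\[(u-u')+k|g|+(v'-v)\leq k\,d(\beta(u'),\beta(v')).\]
This verifies the $k$--arc condition for points on opposite sides of $g$. For $z\in g$, take $v'=v$ and use $d(\beta(u'),\beta(v))\leq d(\beta(u'),z)+d(z,\beta(v))$. We get
\[(u-u')+k\,d(\beta(u),z)\leq k\,d(\beta(u'),z),\]
which verifies the condition for $\beta(u')$ and $z$. The other side is symmetric, so the new path is a $k$--arc.

Now induct on the number of geodesics in $\alpha$. Shorten all but the last, append the last to obtain $\beta$, and apply the previous paragraph. The point $\beta(v)=\alpha(c)$ lies on the last geodesic.

If $u$ is not interior to a patch, then $\beta|_{[u,v]}$ corresponds to a subpath of $\alpha$ that is at least as long, and $g$ is a patch for that subpath. Otherwise $u$ cuts the patch for some $\alpha|_{[a,b]}$ into parts of lengths $\lambda'$ and $\lambda''$, and $v-u\leq\lambda''+(c-b)$. The first part followed by $g$ has length at most $\lambda'+\lambda''+(c-b)/k\leq(c-a)/k$. So it is a patch for $\alpha|_{[a,c]}$.
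\end{proof}

\begin{corollary}\label{c:coarse}
Let $\alpha$ be a polygonal path with endpoints on $Y$, and suppose $b-a\leq k\,d(\alpha(a),\alpha(b))+B$ for all $a\leq b$. Then the height of $\alpha$ is at most $2k\,m(2k)+B$.
\end{corollary}
\begin{proof}
Take a $2k$--shortening. A deleted subpath satisfies $b-a\leq(b-a)/2+B$, so it has length at most $2B$. Thus $\alpha$ lies within $B$ of the shortening.
\end{proof}

\begin{lemma}\label{l:split}
Let $t>0$ and let $\alpha$ be a path with endpoints on $Y$. Suppose the points of $\alpha$ of height at most $t$ can be divided into two sets at distance at least $3t$, each containing one endpoint. Then some subpath of $\alpha$ is a $t$--detour.
\end{lemma}
\begin{proof}
Start at the last visit to the set containing the initial point, and stop at the next point of height at most $t$.
\end{proof}

\section{Examples}\label{s:ex}
We prove $(1)\Rightarrow(3)$ in Theorem \ref{t:real}. The implication $(3)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ follows from Theorem \ref{t:ineq}. The construction elaborates on \cite[Examples 3.2 and 3.4]{ACGH}.

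Assume (1), and put
\[t:=\max\{1,\sigma_0,m_0,\tau_0\},\qquad s(K):=\max\Big\{\sigma_0(K),\ \sup_{1\leq k\leq K}t(k)/k\Big\},\qquad u:=\max\{s,m_0\}.\]
These functions are non-decreasing, with $t\asymp\tau_0$, $s\asymp\sigma_0$, and $u\asymp m_0$. They satisfy $1\leq s\leq u\leq t\leq Ks$. Evaluate them at $K_n:=2^n$ and round up to powers of two. This gives non-decreasing sequences with
\[s_n\leq u_n\leq t_n\leq K_ns_n.\]

\begin{example}\label{e:ladder}
Let $N:=t_n/s_n$. The $n$th \emph{ladder} consists of:
\begin{itemize}
\item a \emph{base} of length $t_n$, with marked points $y_0,\dots,y_N$ spaced $s_n$ apart;
\item \emph{rungs} $[y_i,z_i]$ of length $t_n$;
\item \emph{tops} $[z_{i-1},z_i]$, of length $K_ns_n$ for $i<N$ and of length $K_nu_n$ for $i=N$.
\end{itemize}
Fix $n_0\geq1$. Place the bases of the ladders with $n\geq n_0$ consecutively along a line $Y$, with gaps of length one. The result is a graph $Z$ with unit edges and maximal degree three.
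\end{example}

Let $\phi\colon Z\to Y$ be the retraction that collapses each rung to its foot and maps each top affinely onto the interval below it. It is $1$--Lipschitz, so $Y$ is a geodesic. Moreover:
\begin{equation}\label{e:slope}
\text{a path in the rungs and tops of ladder $n$ from $x$ to $x'$ has length at least $K_n\,d(\phi(x),\phi(x'))$.}
\end{equation}
A point of a rung projects to its foot. A point of a top has height $t_n$ plus its distance to the nearer end, and projects to the foot below that end. A midpoint projects to both feet.

\begin{proposition}\label{p:ladder}
The widths of $Y$ in $Z$ satisfy $\sigma\asymp\sigma_0$, $m\asymp m_0$, and $\tau\asymp\tau_0$.
\end{proposition}
\begin{proof}
For each width we give a lower bound at a fixed multiple of $K_n$. We also bound its value at $K$ from above by the parameter of a ladder with $K_n\leq12K$. By monotonicity this suffices.

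\medskip
\emph{Contraction.} Some top of ladder $n$ has length $K_ns_n$, since $N=1$ forces $u_n=s_n$. Its midpoint has height at most $\frac32K_ns_n$ and projection of diameter $s_n$. So $\sigma(3K_n)\geq s_n/2$.

Conversely, let $B$ be the closed ball of radius $h(x)$ about a point $x$ of ladder $n$. It extends at most $t_n\leq K_ns_n$ beyond the rung or top containing $x$, so $\diam\pi(B)\leq3s_n$. The diameter is zero unless $B$ contains the midpoint of a top, and then $2h(x)\geq K_ns_n/2$. Hence, if $h(x)\leq Ks$ and $\diam\pi(B)>s>0$, then $s<3s_n$ and $K_n\leq12K$.

\medskip
\emph{Divergence.} Let $r:=t_n/3$. Start at height $r$ on the first rung, go along all the tops, and descend to height $r$ on the last rung. This is an $r$--detour of length at most $3K_nt_n$. So $\tau(10K_n)\geq t_n/3$.

Conversely, an $r$--detour of length less than $Kr$ lies in one ladder. If $r>t_n$, it lies inside one top, and its endpoints are at most $2r+s_n<3r$ apart. This is impossible, so $r\leq t_n$. The endpoints then lie on rungs whose feet are at least $r$ apart, and \eqref{e:slope} gives $K_n<K$.

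\medskip
\emph{Morse width.} Let $j:=u_n/s_n$. Let $\alpha$ run from $y_{N-j}$ up its rung, along the tops, and down to $y_N$. Then $|\alpha|\leq4K_nu_n$, so the patches of an $8K_n$--shortening have length at most $u_n/2$.

Let $w$ be the midpoint of the last top. Consider a path that avoids $w$ and joins a point of $\alpha$ before $w$ to a point after $w$. It must reach $y_N$ from the rung at $y_{N-j}$ or from a point of height at least $t_n$. So it has length at least $u_n$, and cannot be a patch. Therefore the shortening passes through $w$. Since $h(w)\geq K_nu_n/2$, we get $m(8K_n)\geq u_n/16$.

Conversely, a $k$--arc with endpoints on $Y$ is injective. If its highest point is in ladder $n$ and not on $Y$, that point lies on a subarc that joins two distinct feet through rungs and tops. By \eqref{e:slope}, $K_n\leq k$. The height is at most $t_n+K_nu_n/2\leq\frac32ku_n$.
\end{proof}

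\section{The Morse property}
We first prove the second inequality of Theorem \ref{t:ineq}. The idea is to follow two paths upward from far apart projection points, and to join them where they first come close. Below the junction they cannot be shortcut into one another, so a shortening must climb as high as the junction.

\begin{lemma}\label{l:climb}
Suppose $d(x,y)\leq h(x)$ and $p\in\pi(x)\cup\pi(y)$. There is a polygonal path $\alpha_p$ from $p$ to $x$ with $t\leq3h(\alpha_p(t))+\eps$ for all $t$.
\end{lemma}
\begin{proof}
Take a geodesic $[p,x]$ if $p\in\pi(x)$, and a concatenation $[p,y][y,x]$ otherwise. On the first geodesic, $t\leq h(\alpha_p(t))+\eps$. If $z=\alpha_p(t)\in[y,x]$, then $h(z)\geq h(x)-d(x,z)\geq d(y,z)$. Hence
\[t\leq h(y)+\eps+d(y,z)\leq h(z)+2d(y,z)+\eps\leq3h(z)+\eps.\qedhere\]
\end{proof}

\begin{proposition}\label{p:sm}
$\sigma(K)\leq\max\{24\eps,\ 480\,m(292K)\}$.
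\end{proposition}
\begin{proof}
Suppose $s>24\eps$ and $\rho(Ks)>s$. Put $w:=s/24$, so that $w>\eps$. There are $x,y$ with $d(x,y)\leq h(x)\leq Ks$, and $p,q\in\pi(x)\cup\pi(y)$ with $d(p,q)>s$. The paths $\alpha_p$ and $\alpha_q$ of Lemma \ref{l:climb} have length at most $3Ks+\eps$, and both end at $x$.

Choose $(t_1,t_2)$ minimizing $T:=t_1+t_2$ subject to $d(\alpha_p(t_1),\alpha_q(t_2))\leq w$. Since $d(p,q)>24w$, we have
\[23w<T\leq146Kw.\]
By minimality and continuity, $\alpha_p|_{[0,t_1]}$ and $\alpha_q|_{[0,t_2]}$ are at distance exactly $w$. Join their terminal points by a geodesic $g$, to obtain a path $\alpha$ from $p$ to $q$ of length $T+w<2T$. One of $t_1,t_2$ is at least $T/2$, so every point of $g$ has height at least
\[\frac{T/2-\eps}{3}-w\geq\frac T6-\frac{4w}3>\frac T{10}.\]

Let $k:=2T/w\leq292K$, and let $\alpha'$ be a $k$--shortening of $\alpha$. Every patch has length less than $w$. Thus no deleted subpath begins on $\alpha_p|_{[0,t_1]}$ and ends on $\alpha_q|_{[0,t_2]}$, and it follows that $\alpha'$ contains a point of $g$. Therefore
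\[m(292K)\geq\frac{T/10}{2T/w}=\frac{s}{480}.\qedhere\]
\end{proof}

The Morse width also controls quasi-geodesics with an additive constant.

\begin{proposition}\label{p:two}
$\mu(L,A)\leq4L^2m(4L^2)+14L^2A$.
\end{proposition}
\begin{proof}
We may assume $A>0$. Let $\gamma\colon[0,T]\to X$ be an $(L,A)$--quasi-geodesic with endpoints on $Y$. Let $\alpha$ be a polygonal path with vertices $x_i:=\gamma(iA/L)$, followed by $\gamma(T)$. Its sides have length at most $2A$, and $\gamma$ lies within $2A$ of its vertices.

Let $u$ and $v$ lie on the sides starting at $x_i$ and $x_j$, with $i\leq j$. Then $d(u,v)\geq(j-i)A/L^2-5A$. The subpath between them has length at most
\[2A(j-i+1)\leq2L^2d(u,v)+12L^2A.\]
Now apply Corollary \ref{c:coarse}.
\end{proof}

\section{Divergence}
We prove the remaining inequalities of Theorem \ref{t:ineq}. The first uses the covering argument of \cite[Proposition 4.1]{ACGH} and \cite[Lemma 3.3]{ADT}.

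\begin{proposition}\label{p:ts}
$\tau(K)\leq\max\{4\eps,\ 4K\sigma(4K)\}$.
\end{proposition}
\begin{proof}
Let $r>4\eps$, and let $\beta$ be an $r$--detour from $x_0$ to $x'$ of length less than $Kr$. While more than $h(x_i)$ of $\beta$ remains after $x_i$, let $x_{i+1}$ be the point $h(x_i)$ further along. Let $x_n$ be the last point chosen. Then $d(x_n,x')\leq h(x_n)$, and $h(x_n)$ exceeds the remaining length by at most $r$. Thus $\sum_i h(x_i)\leq|\beta|+r<2Kr$.

Projection points of $x_0$ and $x'$ are at least $r-2\eps>r/2$ apart, so $\sum_i\rho(h(x_i))>r/2$. Hence $\rho(h(x_i))>h(x_i)/(4K)$ for some $i$. This gives $\sigma(4K)\geq h(x_i)/(4K)\geq r/(4K)$.
\end{proof}

An \emph{excursion above $t$} of a path $\alpha$ with endpoints on $Y$ is its restriction to the closure of a component of $\{h\circ\alpha>t\}$.

\begin{lemma}\label{l:exc}
Let $\alpha$ be a $k$--arc with endpoints on $Y$, and let $t>\tau(17k)$. Every excursion of $\alpha$ above $t$ has length less than $5kt$, and its endpoints are less than $3t$ apart.
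\end{lemma}
\begin{proof}
Suppose some excursion above $t$ has length at least $5kt$. Replace $t$ with the largest number $2^jt$, $j\geq 0$, for which this is still true. Then every excursion above $2t$ has length less than $10kt$.

Take an excursion above $t$ of length at least $5kt$, starting at $x$. Let $z$ be its first point of height at most $2t$ that is at least $5kt$ along it from $x$. The subpath from $x$ to $z$ has length between $5kt$ and $15kt$, so $d(x,z)\geq5t$.

From $z$, follow a geodesic to a point of $Y$ at distance less than $3t$, stopping on first reaching height $t$. This adds length less than $2t$. We obtain a $t$--detour of length less than $17kt$, contrary to $t>\tau(17k)$.

This proves the first claim. The second follows, since otherwise the excursion is itself such a detour.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ineq}]
Let $k\leq K$ and $t>\tau(17K)$. By Lemma \ref{l:exc}, a $k$--arc with endpoints on $Y$ has height at most $t+5kt/2\leq4kt$. Hence $m(K)\leq4\tau(17K)$. The other inequalities are Propositions \ref{p:sm} and \ref{p:ts}.
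\end{proof}

We now compare our divergence with that of \cite[Definition 5.1]{ACGH}. Let $\gamma\colon\R\to X$ be an $(L,A)$--quasi-geodesic, let $\lambda\in(0,1]$, and let $\kappa\geq L+A$. Define $\Delta(r)$ to be the infimum, over $s\in\R$, of the lengths of paths from $\gamma(s-r)$ to $\gamma(s+r)$ that avoid the ball of radius $\lambda(r/L-A)-\kappa$ about $\gamma(s)$. Put $\tau_\gamma(K):=\sup\{r>0\mid\Delta(r)<Kr\}$.

\begin{proposition}\label{p:compare}
For $Y=\gamma(\R)$ we have $\tau_\gamma\asymp\tau$.
\end{proposition}
\begin{proof}
By \cite[Lemma 5.2]{ACGH}, the functions $\Delta$ for two choices of parameters bound each other after affine changes of argument and value. Such changes preserve $\tau_\gamma$ up to $\asymp$, so we may take $\lambda=1/5$. Throughout, $r$ is large in terms of $L$, $A$, and $\kappa$.

Suppose $\alpha$ is a path witnessing $\Delta(r)<Kr$. It stays $r/(6L)$ away from $\gamma(s)$. Put $t:=r/(100L^3)$. A point of $\alpha$ of height at most $t$ is within $2t$ of some $\gamma(u)$, and necessarily $|u-s|\geq r/(8L^2)$. Sort these points by the sign of $u-s$. The two sets are at distance at least $r/(4L^3)-A-4t\geq3t$. Lemma \ref{l:split} gives $\tau(100L^3K)\geq t$.

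Conversely, let $\beta$ be an $r$--detour of length less than $Kr$. Subdivide it at points $x_0,\dots,x_n$ into subpaths of length at most one. Choose $u_i$ with $d(x_i,\gamma(u_i))\leq h(x_i)+1$. Since $d(\gamma(u_0),\gamma(u_n))\geq r-2$, there is a first $j$ with $|u_j-u_0|\geq r/(2L)$. Put $R:=|u_j-u_0|/2$ and $s:=(u_0+u_j)/2$.

Let $\alpha$ consist of a geodesic $[\gamma(u_0),x_0]$, the part of $\beta$ up to $x_j$, and a geodesic $[x_j,\gamma(u_j)]$. Then $|\alpha|<5Kr\leq20LKR$. By the triangle inequality,
\[d(z,\gamma(u))\leq h(z)+1\quad\Longrightarrow\quad d(z,\gamma(s))\geq\tfrac12\big(|u-s|/L-A-1\big).\]
This applies, with $|u-s|=R$, to the points of the two geodesics. If $R\leq r$, the points of $\beta$ are at least $R$ from $\gamma(s)$. If $R>r$, then $|u_i-s|\geq R/2$ for all $i<j$, so the implication applies to these $x_i$.

In all cases $\alpha$ stays at least $R/(4L)-(A+3)/2$ from $\gamma(s)$. Hence $\Delta(R)<20LKR$, and $\tau_\gamma(20LK)\geq r/(4L)$.
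\end{proof}

\section{Robustness}
\begin{proof}[Proof of the bounds in Theorem \ref{t:qi}]
Choose $C\geq1$ such that $f$ is a $(C,C)$--quasi-isometric embedding and $h'/C-C\leq h\circ f\leq Ch'+C$.

The image of an $(L,0)$--quasi-geodesic with endpoints on $Y'$ is a $(CL,C)$--quasi-geodesic. Moving its endpoints onto $Y$ increases the additive constant by a bounded amount. Proposition \ref{p:two} then gives $m'\preceq m$. The reverse inequality follows by using a quasi-inverse of $f$.

Now let $x,y\in X'$ with $d(x,y)\leq h'(x)\leq r$, and let $p\in\pi'(x)\cup\pi'(y)$. Let $\alpha_p$ be given by Lemma \ref{l:climb}. It has length $\ell\leq3r+\eps'$. Put $w:=f\circ\alpha_p$ and $\eta:=1/(6C^2)$. There is a $t_*\geq1$, depending only on $C$ and $\eps'$, such that for $t_*\leq t\leq\ell$:
\[d\big(w(t),w((1-\eta)t)\big)\leq\frac t{6C}+C\leq h(w(t))\leq2Ct.\]
Put $t_j:=(1-\eta)^j\ell$. As long as $t_j\geq t_*$, we obtain
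\[\diam\pi(w(t_j))\cup\pi(w(t_{j+1}))\leq\rho(2Ct_j)\leq\frac1\eta\int_{2Ct_j}^{2Ct_j/(1-\eta)}\frac{\rho(t)}t\,dt.\]
For the first $j$ with $t_j<t_*$, the set $\pi(w(t_j))$ lies within bounded distance of $f(p)$.

Summing over $j$, every point of $\pi(f(x))$ is within $\eta^{-1}\rho^*(4C(3r+\eps'))$ plus a constant of $f(p)$. This holds for every $p\in\pi'(x)\cup\pi'(y)$, so $\rho'\preceq\rho^*$.
\end{proof}

The next example proves the converse statement of Theorem \ref{t:qi}.

\begin{example}
Let $b_j:=1+\rho_0(2^j)$, and choose $j_0$ such that $b_j\leq2^j$ for all $j\geq j_0$. On a line $Y=Y'$ mark points $y_j$, for $j\geq j_0$, with $y_{j+1}-y_j=b_j$. Attach rungs $[y_j,z_j]$ of length $2^j$ and tops $[z_j,z_{j+1}]$. Give this top length $2^j$ in $X'$ and length $2^{j+2}$ in $X$. The natural map $X'\to X$ is $4$--biLipschitz. In both spaces the line is a geodesic and $z_j$ has height $2^j$.

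In $X$, the top $[z_j,z_{j+1}]$ contains a point of height $7\cdot2^{j-1}$ that projects to both $y_j$ and $y_{j+1}$. So $\rho(2^{j+2})\geq b_j$.

For the upper bound, let $x$ lie on $[y_j,z_j]$ or $[z_j,z_{j+1}]$. The ball of radius $h(x)$ about $x$ extends at most $2^j$ past $z_j$ and at most $2^{j+1}$ past $z_{j+1}$. So it projects into $\{y_{j-1},\dots,y_{j+2}\}$. It projects to a single point if $h(x)\leq2^{j-1}$. Hence $\rho(r)\leq3+3\rho_0(4r)$, and $\rho\asymp\rho_0$.

In $X'$, the point $z_n$ projects to both $y_{j_0}$ and $y_n$. Thus $\rho'(2^n)\geq\sum_{j_0\leq j<n}b_j$, which gives $\rho_0^*\preceq\rho'$. The bound just proved gives $\rho'\preceq\rho^*\asymp\rho_0^*$.
\end{example}

\begin{proof}[Proof of Corollary \ref{c:strong}]
The hypothesis says that $m$ is bounded. This is preserved by quasi-isometries, by Theorem \ref{t:qi}. It implies that $\sigma$ is bounded, by Theorem \ref{t:ineq}.
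\end{proof}

\section{Cayley graphs}
We finish the proof of Theorem \ref{t:real}. Assume (1) and $(\log K)^2\preceq m_0$, so that $t_n\geq u_n\geq cn^2$ for some $c>0$ and all large $n$. As in \cite{ACGH2}, we embed the example in a group by graphical small cancellation. The new task is to show that the rest of the Cayley graph does not increase $m$ or $\tau$.

\subsection{The group}
Let $Z$ be the graph of Example \ref{e:ladder}. Let $\ell_n$ be the least power of two that is at least $2\log_2(K_ns_n)+5$. Take $n_0$ so large that $\ell_n\leq t_n$ and $48\ell_n\leq K_ns_n$ for all $n\geq n_0$.

Orient $Y$ and the tops from left to right, and the rungs upward. Cut the base, each rung, and each top of ladder $n$ into \emph{blocks} of $\ell_n$ edges. Label each block by a word $\mathtt xw\mathtt y$ with $w\in\{\mathtt0,\mathtt1\}^{\ell_n-2}$, using each $w$ at most once in $Z$. This is possible because the ladders up to the $n$th have at most $7K_n^2s_n\leq2^{\ell_n-2}$ edges in total. Use three disjoint copies of the alphabet, one each for bases, rungs, and tops. Label the remaining edges of $Y$ with one further letter.

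The labelling is reduced, and the label of a block is read along only one path in $Z$. A \emph{piece} is a path whose label is read along two different paths in $Z$, so a piece contains no block.

A simple closed path in $Z$ consists of two rungs of some ladder $n$, together with the tops and the part of the base between them. Its length $R$ exceeds $K_ns_n$. A subpath containing no block has length less than $4\ell_n$. Therefore:
\begin{equation}\label{e:piece}
\text{a piece in a simple closed path of length $R$ is shorter than $\min\{R/12,\ 16\log_2R+40\}$.}
\end{equation}

Let $G$ be the group generated by the letters, with the labels of the simple closed paths of $Z$ as relators. Let $X$ be its Cayley graph. By \eqref{e:piece}, $Z$ satisfies the graphical $C'(1/6)$ condition. We use the following facts.
\begin{enumerate}
\item[(a)] Every label-preserving map $Z\to X$ is an isometric embedding with convex image \cite[Lemma 2.15]{GruSis}. We fix one and regard $Y\subset Z\subset X$.
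\item[(b)] Every word that is trivial in $G$ bounds a \emph{reduced} van Kampen diagram \cite[Lemma 2.13]{Gru}, \cite[Section 2.3]{GruSis}. This means that the boundary of each face lifts to a simple closed path in $Z$, and that the two sides of an interior edge lift to different edges of $Z$. In our case the lift of a face is unique.
\item[(c)] Suppose that $Y\cap gZ$ has contraction function at most $\bar\rho$ in $gZ$ whenever it is non-empty, for a fixed sublinear function $\bar\rho$. Then the contraction function of $Y$ in $X$ is $\preceq\bar\rho$ \cite[Theorem 4.1]{ACGH2}.
\item[(d)] If a geodesic has sublinear contraction function $\rho$, then the contraction functions of its subsegments have a common upper bound $\bar\rho\asymp\rho$ \cite[Lemma 3.6]{CM}.
\end{enumerate}

We indicate the ambient space of $Y$ by a subscript. By (a), each width of $Y$ in $X$ is at least the corresponding width in $Z$.

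By convexity $Y\cap gZ$ is connected. Its labels show that it is a single vertex or a subinterval of $gY$. Fact (d) also covers unbounded subintervals, since on a bounded set the projection to such an interval agrees with the projection to a long subsegment. So (c) gives $\rho_X\preceq\rho_Z$.

This implies $\sigma_X\preceq\sigma_Z$. Indeed, if $\rho_X(r)\leq C\rho_Z(Cr)+C$ and $\rho_X(Ks)>s\geq2C$, then $\sigma_Z(2C^2K)\geq s/(2C)$. It remains to bound $m_X$ and $\tau_X$.

\subsection{The divergence of $Z$}
Let $\theta$ be the divergence width of the subspace $Z$ of $X$.

\begin{lemma}\label{l:diagram}
There is a constant $C$ with the following property. If $\alpha$ is an edge path in $X$ of length $N\geq2$ with endpoints in $Z$, then some edge path $\zeta$ in $Z$ with the same endpoints lies within $C(\log N)^2$ of $\alpha$.
\end{lemma}
\begin{proof}
Choose $\zeta$ and a reduced diagram $D$ with boundary $\alpha\zeta^{-1}$ so that $D$ has as few edges as possible. Let $e$ be an edge of $D$ that is not on $\alpha$. Each side of $e$ belongs to a face or to $\zeta$, and so determines a lift of $e$ to $Z$.

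If both sides belong to $\zeta$, then $e$ cuts off a subdiagram bounded by a subpath of $\zeta$. That subpath is closed in $Z$ by (a), so we could delete the subdiagram and $e$. If one side is a face, the other is $\zeta$, and the lifts agree, then we could delete $e$ and the face, and reroute $\zeta$ around the face. Both moves contradict minimality. So $e$ lies on a face, and its two lifts are different. It also follows that no vertex off $\alpha$ has degree one, since the labels of faces are cyclically reduced.

Let $\Theta$ be the plane graph obtained from the $1$--skeleton of $D$ by suppressing the vertices of degree two that are off $\alpha$. Each edge of $\Theta$ is an edge of $\alpha$ or a piece in the boundary of a face. Vertices off $\alpha$ have degree at least three. By \eqref{e:piece}, a face with no edge on $\alpha$ has at least twelve sides.

\medskip
\emph{Size of $\Theta$.} Let $V$, $E$, $F$ count the vertices, edges, and bounded faces of $\Theta$. Then $2E\geq3(V-N-1)$ and $2E\geq12(F-N)$. Euler's formula $V-E+F=1$ gives $E\leq12N$, and hence $V\leq12N+1$.

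By \eqref{e:piece}, the length $R$ of any face satisfies $R\leq24N(16\log_2R+40)$. So $\log R=O(\log N)$, and every edge of $\Theta$ has length $O(\log N)$.

\medskip
\emph{Girth.} Consider a simple cycle in $\Theta$ with $n$ edges and no vertex on $\alpha$. The disc it bounds is disjoint from $\alpha$, so its vertex, edge, and face counts satisfy $2E'\geq3V'-n$ and $2E'\geq12F'+n$. Euler's formula gives $1\leq n/4-E'/6\leq n/12$, so $n\geq12$. By planarity, any set $S$ of vertices off $\alpha$ therefore spans at most $\frac65|S|$ edges.

\medskip
\emph{Growth.} Let $B_j$ be the vertex set of the combinatorial ball of radius $j$ about a vertex of $\Theta$. Suppose $B_{j+1}$ misses $\alpha$. At least $3|B_j|-\frac65|B_j|$ edges are incident to $B_j$, and all of them are spanned by $B_{j+1}$. Hence $|B_{j+1}|\geq\frac32|B_j|$.

Since $V\leq12N+1$, every vertex of $\Theta$ is within $O(\log N)$ edges of $\alpha$. Each edge has length $O(\log N)$. The lemma follows by mapping the $1$--skeleton of $D$ to $X$.
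\end{proof}

\begin{corollary}\label{c:theta}
$\theta\preceq(\log K)^2$.
\end{corollary}
\begin{proof}
Take an $r$--detour for $Z$ of length less than $Kr$, with $r\geq2$. Join its endpoints by geodesics to closest points $p,q\in Z$. These are vertices, and $d(p,q)\geq r$. The resulting path contains an edge path $\alpha$ from $p$ to $q$ of length less than $3Kr$.

The path $\zeta$ of Lemma \ref{l:diagram} has a point $v$ at distance at least $r/2$ from both $p$ and $q$. This point is at least $r$ from the detour. If $z$ is on the geodesic to $p$, then $d(z,p)\leq d(z,v)$, so $d(z,v)\geq r/4$. The same holds for $q$. Hence $r/4\leq C(\log(3Kr))^2$, which gives the claim.
\end{proof}

\subsection{Pushing paths into $Z$}
\begin{lemma}\label{l:push}
$m_X\preceq m_Z+\theta$ and $\tau_X\preceq\tau_Z+\theta$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a path in $X$ with endpoints on $Y$, and let $P>0$. Suppose:
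\begin{equation}\label{e:push}
\text{each excursion of $\alpha$ to distance more than $P$ from $Z$ has endpoints less than $3P$ apart.}
\end{equation}
Put $a_0:=0$. If $a_i+P<|\alpha|$, let $a_{i+1}$ be the first time not before $a_i+P$ at which $\alpha$ is within $P$ of $Z$. Otherwise put $a_{i+1}:=|\alpha|$ and stop. By \eqref{e:push}, $d(\alpha(a_i),\alpha(a_{i+1}))\leq4P$.

Let $v_i$ be a closest point of $Z$ to $\alpha(a_i)$. Join consecutive points $v_i$ by geodesics in $Z$, to form a path $\alpha'$ with the same endpoints as $\alpha$. The side starting at $v_i$ has length at most $6P$ and lies within $7P$ of $\alpha(a_i)$. The part of $\alpha'$ made of sides $i$ through $j$ has length at most $6(a_j-a_i)+6P$.

\medskip
\emph{Morse width.} Let $\alpha$ be a $k$--arc, and take $P>\theta(17k)$. Lemma \ref{l:exc}, applied to the subspace $Z$, gives \eqref{e:push}. It also gives $a_{i+1}-a_i\leq6kP$, so $\alpha$ lies within $4kP$ of $\alpha'$.

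The subpath of $\alpha'$ between two points $u$ and $v$ has length at most
\[6k\big(d(u,v)+14P\big)+6P\leq6k\,d(u,v)+90kP.\]
By Corollary \ref{c:coarse} in $Z$, the height of $\alpha$ is at most $12k\,m_Z(12k)+94kP$. Thus $m_X(K)\leq12m_Z(12K)+94\theta(17K)$.

\medskip
\emph{Divergence width.} Take an $r$--detour for $Y$ in $X$ of length less than $Kr$. Extend it by geodesics to closest points $p,q\in Y$. This gives a path $\alpha$ with $|\alpha|<3Kr$ and $d(p,q)\geq r$. Put $P:=r/100$.

If \eqref{e:push} fails, then $\alpha$ contains a $P$--detour for $Z$, and $r\leq100\,\theta(300K)$.

Otherwise we have $\alpha'$, with $|\alpha'|<19Kr$. A point of $\alpha'$ of height at most $10P$ is within $7P$ of a point of $\alpha$ of height at most $17P$. That point lies on one of the two added geodesics. So the original point is within $24P$ of $p$ or of $q$. Lemma \ref{l:split}, with $t=10P$, gives $r\leq10\,\tau_Z(190K)$.
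\end{proof}

By Corollary \ref{c:theta} we have $\theta\preceq m_0\preceq\tau_0$. So Lemma \ref{l:push} and Proposition \ref{p:ladder} give $m_X\asymp m_0$ and $\tau_X\asymp\tau_0$. This proves $(1)\Rightarrow(4)$. Since $(4)\Rightarrow(2)$ is trivial, the proof of Theorem \ref{t:real} is complete.

\section{Further applications}
\begin{proof}[Proof of Corollary \ref{c:exp}]
For $e>0$, the definitions give:
\begin{align*}
\sigma(K)=O(K^e)&\iff\rho(r)=O(r^{e/(1+e)}),\\
m(K)=O(K^e)&\iff\mu(L,0)=O(L^{2+2e}),\\
\tau(K)=O(K^e)&\iff r^{1+1/e}=O(\delta(r)).
\end{align*}
So the growth exponents of $\sigma$, $m$, and $\tau$ are $a/(1-a)$, $p/2-1$, and $1/(d-1)$. The equivalence and the inequalities now follow from Theorem \ref{t:ineq}. For the realization, apply Theorem \ref{t:real} to
\[\sigma_0:=K^{a/(1-a)},\qquad m_0:=K^{p/2-1}+(\log K)^2,\qquad\tau_0:=K^{1/(d-1)}+(\log K)^2.\qedhere\]
\end{proof}

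For Theorem \ref{t:rigid} we use a result of Hume and Mackay \cite[Proposition 5.1]{HM}. It says that a connected graph that is not hyperbolic contains arbitrarily long cycles $\Gamma$ whose intrinsic metric satisfies $d_\Gamma\leq18d$. In a one-ended group, such a cycle can be translated so that it is reached from $Y$ at two well separated points, at a cost independent of its length.

\begin{proof}[Proof of Theorem \ref{t:rigid}]
If $G$ is hyperbolic, the bound is the theorem of \cite{GouShc}. Suppose $G$ is not hyperbolic. We fix an integer $w\geq1$ and show that $\sup m\geq w/600$. It follows that $m$ is unbounded, as required.

Assume $1\in Y$. Let $U$ be the unique unbounded component of the complement of the closed ball of radius $30w$ about $1$. Then $X\smallsetminus U$ is bounded, and $Y$ meets $U$. For each of the finitely many vertices $v\in U$ with $d(1,v)=30w+1$, fix an edge path in $U$ from $Y$ to $v$. Let $M$ bound the lengths of these paths.

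Let $\Gamma$ be a cycle as above, translated to pass through $1$, and let $R$ be its length. For large $R$ it enters $U$, so it contains one of the vertices $v$. Build a path $\alpha$ in three stages:
\begin{itemize}
\item Follow the chosen path from $Y$ toward $v$ until it is first within $w$ of $\Gamma$.
\item Follow a geodesic of length at most $w$ to a point $c\in\Gamma$.
\item Follow the longer arc of $\Gamma$ from $c$ to $1$.
\end{itemize}
We have $29w\leq d(1,c)\leq M+31w+1$. So the shorter arc from $c$ to $1$ has length at least $29w$, and its length is bounded independently of $R$. For large $R$ we have $|\alpha|\leq2R$.

Let $k:=4R/w$ and let $\alpha'$ be a $k$--shortening of $\alpha$. The endpoints of a deleted subpath are at most $w/2$ apart. Consider a deleted subpath that ends in the third stage. It cannot start before the second stage, where $\alpha$ is more than $w$ from $\Gamma$. If it starts in the second stage, it ends within $27w$ of $c$ along $\Gamma$. If it starts in the third, its endpoints are within $9w$ along $\Gamma$. The shorter arc is longer than $27w$, so these bounds also hold along $\alpha$.

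Thus every deleted subpath has length at most $M+28w$. It follows that $\Gamma$ lies within some distance $M'$ of $\alpha'$, where $M'$ is independent of $R$.

Finally, let $H$ be the height of $\Gamma$, and let $b$ be a Busemann function of one end of $Y$. It is $1$--Lipschitz and restricts to an isometry $Y\to\R$. By the intermediate value theorem, there are antipodal points $x,x'\in\Gamma$ with $b(x)=b(x')$. Their closest points on $Y$ are at most $2H$ apart, so $R/36\leq d(x,x')\leq4H$. Therefore, for large $R$,
\[m(k)\geq\frac{R/144-M'}{4R/w}\geq\frac w{600}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} C. Abbott and S. Zbinden, \emph{Connections between the topology of the Morse boundary, the Morse local-to-global property and acylindrical hyperbolicity}, arXiv:2605.11126.
\bibitem{ADT} T. Aougab, M. G. Durham, and S. J. Taylor, \emph{Pulling back stability with applications to $\mathrm{Out}(F_n)$ and relatively hyperbolic groups}, J. Lond. Math. Soc. 96 (2017), arXiv:1609.06698.
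\bibitem{ACGH} G. N. Arzhantseva, C. H. Cashen, D. Gruber, and D. Hume, \emph{Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction}, Doc. Math. 22 (2017), arXiv:1601.01897.
\bibitem{ACGH2} G. N. Arzhantseva, C. H. Cashen, D. Gruber, and D. Hume, \emph{Negative curvature in graphical small cancellation groups}, Groups Geom. Dyn. 13 (2019), arXiv:1602.03767.
\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CCT} C. H. Cashen, M. Chu, and J. Tao, \emph{Hyperbolic models and stability recognition for Coxeter groups}, arXiv:2608.17036.
\bibitem{CM} C. H. Cashen and J. M. Mackay, \emph{A metrizable topology on the contracting boundary of a group}, Trans. Amer. Math. Soc. 372 (2019), arXiv:1703.01482.
\bibitem{DY} L. Ding and W. Yang, \emph{Sublinear projection tracking in acylindrically hyperbolic groups}, arXiv:2607.25555.
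\bibitem{FK} E. Fioravanti and A. Karrer, \emph{Connected components of Morse boundaries of graphs of groups}, arXiv:2109.12064.
\bibitem{GouShc} S. Gou\"ezel and V. Shchur, \emph{A corrected quantitative version of the Morse lemma}, J. Funct. Anal. 277 (2019).
\bibitem{Gru} D. Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{GruSis} D. Gruber and A. Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018), arXiv:1408.4488.
\bibitem{HM} D. Hume and J. M. Mackay, \emph{Poorly connected groups}, Proc. Amer. Math. Soc. 148 (2020), arXiv:1904.04639.
\bibitem{RST} J. Russell, D. Spriano, and H. C. Tran, \emph{Convexity in hierarchically hyperbolic spaces}, Algebr. Geom. Topol. 23 (2023).
\bibitem{Tra} H. C. Tran, \emph{On strongly quasiconvex subgroups}, Geom. Topol. 23 (2019), arXiv:1707.05581.
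\end{thebibliography}
\end{document}
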